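\documentclass{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}

\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\rng}{Rng}
\DeclareMathOperator{\Aut}{Aut}
\def\id{\mathrm{id}}
\def\str#1{\mathbf{#1}}
\def\Fraisse{Fra\"{\i}ss\'e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Extending partial automorphisms in classes with least amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider amalgamation classes in a finite relational language in which every amalgamation problem has a least solution. These include the free amalgamation classes, classes of metric spaces closed under shortest path amalgamation, and all amalgamation classes defined by universal Horn sentences. We prove that such a class has the extension property for partial automorphisms (EPPA) if and only if its \Fraisse{} limit does not have the strict order property, and that the extensions can then be chosen coherently. For those of these classes which fail EPPA, we determine exactly which members have an EPPA-witness.
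\end{abstract}

\maketitle

A \emph{partial automorphism} of a structure $\str A$ is an isomorphism between two of its (induced) substructures. A finite structure $\str B\supseteq\str A$ is an \emph{EPPA-witness} for $\str A$ if each partial automorphism $\varphi$ of $\str A$ is the restriction of an automorphism $\tilde\varphi$ of $\str B$. A class $\mathcal C$ of finite structures has the \emph{extension property for partial automorphisms} (\emph{EPPA}) if each of its members has an EPPA-witness in $\mathcal C$. The extensions are \emph{coherent} if $\widetilde{\psi\circ\varphi}=\tilde\psi\tilde\varphi$ whenever $\dom\psi=\rng\varphi$.

Hrushovski~\cite{Hru} proved EPPA for graphs, which was needed for the small index property of the random graph~\cite{HHLS}. Herwig and Lascar~\cite{HL} treated classes given by finitely many forbidden homomorphic images. Free amalgamation classes have coherent EPPA by work of Hodkinson and Otto~\cite{HO} and of Siniora and Solecki~\cite{SS}. Further examples include many kinds of metric spaces~\cite{Sol,Con,Ara,Kon}, equivalence relations on tuples~\cite{Iva}, two-graphs~\cite{EHKN} and $n$-partite tournaments~\cite{HJKS}. Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{HKN} gave a sufficient condition which covers many of these results. It asks for a bound on the size of the obstacles to completing a partial structure. This bound has to be found anew for each class, often after auxiliary vertices have been added by hand.

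In the negative direction there is an obvious obstruction: an automorphism of finite order cannot move anything upwards in a partial order which it preserves. We show that for a large family of classes, which contains all free amalgamation classes and all Horn amalgamation classes, nothing else can go wrong.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be an amalgamation class in a finite relational language which has least amalgams, and let $\str M$ be its \Fraisse{} limit. The following are equivalent:
\begin{enumerate}
\item $\mathcal C$ has coherent EPPA;
\item $\mathcal C$ has EPPA;
\item each single partial automorphism of a member $\str A$ of $\mathcal C$ extends to an automorphism of some member of $\mathcal C$ containing $\str A$;
\item $\str M$ does not have the strict order property.
\end{enumerate}
\end{theorem}

Here $\str M$ has the \emph{strict order property} if some definable partial order on tuples from $\str M$ has an infinite chain. Let $\str B_1,\str B_2\in\mathcal C$ have a common substructure $\str C$. An \emph{amalgam} over $\str C$ is a structure $\str D\in\mathcal C$ with embeddings $\beta_i\colon\str B_i\to\str D$ which agree on $\str C$ and whose images cover $\str D$. It is \emph{least} if for every other amalgam $(\str D',\beta_1',\beta_2')$ there is a homomorphism $h\colon\str D\to\str D'$ with $h\beta_i=\beta_i'$. Thus a least amalgam has only those relations and identifications which cannot be avoided. We say that $\mathcal C$ \emph{has least amalgams} if they exist over every non-empty~$\str C$.

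Free amalgams are least. So are shortest path amalgams of metric spaces, in the language with relations $d(x,y)\le r$. Moreover, every amalgamation class which is closed under direct products has least amalgams: embed $\str B_1$ and $\str B_2$ diagonally into the product of all their finitely many amalgams. Theorem~\ref{thm:main} therefore applies to every amalgamation class axiomatised by universal Horn sentences. It needs neither strong amalgamation, nor a finite set of axioms, nor any information about the definable equivalence relations. Some hypothesis on the amalgams is necessary. Indeed, Brenner, Hubi\v cka and Kone\v cn\'y~\cite{BHK} showed that graphs modulo complementation fail EPPA, although their limit is a reduct of the random graph and so does not have the strict order property.

\medskip

Hubi\v cka, Jahel, Kone\v cn\'y and Sabok~\cite{HJKS} proposed a finer problem, namely to describe the members of a given class which have an EPPA-witness in it. We solve it for all classes with least amalgams, and for any prescribed set of partial automorphisms.

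Call a set $P$ of non-empty partial automorphisms of $\str A$ a \emph{groupoid} if it is closed under inverses and under the compositions $\psi\circ\varphi$ with $\dom\psi=\rng\varphi$. Closing a set under these operations does not affect whether its members extend. A \emph{word} is a non-empty sequence $w=\varphi_1\ldots\varphi_m$ of members of $P$. A \emph{$w$-chain} from $f_0$ to $f_m$ is a sequence of embeddings $f_0,\ldots,f_m\colon\str A\to\str M$ with $f_{i-1}\circ\varphi_i\subseteq f_i$ for all $i$. It is \emph{closed} if $f_0=f_m$. Let $q_w$ be the isomorphism type of the pair $(f_0,f_m)$ in the $w$-chain built by least amalgams. We will see that these types form a finite semigroup $S(\str A,P)$ with $q_uq_w=q_{uw}$. A type is \emph{symmetric} if it does not change when $f_0$ and $f_m$ are swapped.

\begin{theorem}\label{thm:local}
Let $\mathcal C$ and $\str M$ be as in Theorem~\ref{thm:main}, let $\str A\in\mathcal C$ and let $P$ be a groupoid of partial automorphisms of $\str A$. The following are equivalent:
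\begin{enumerate}
\item the members of $P$ extend coherently to automorphisms of some $\str B\in\mathcal C$ containing $\str A$;
\item the members of $P$ extend to automorphisms of some $\str B\in\mathcal C$ containing $\str A$;
\item for every word $w$ there is a closed $w^j$-chain for some $j\ge1$;
\item every idempotent of $S(\str A,P)$ is symmetric.
\end{enumerate}
\end{theorem}

The semigroup can be computed from the members of $\mathcal C$ with at most $3|A|$ vertices, so the last condition is a finite test.

The main point of the proof is the following. Information which survives along arbitrarily long chains of copies of $\str A$ can only increase along them. If the chains close up, it has to be constant, and it can then be stored in one of finitely many imaginary vertices added to $\str A$. Once this is done, every relation forced by a tree of copies of $\str A$ is forced by boundedly many of them.

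We use two substantial external results, both stated below: Otto's theorem on finite acyclic groupoids~\cite{Otto} (see also~\cite{ABO}), and the theorem of Ne\v set\v ril and Ossona de Mendez on nowhere dense graphs~\cite{NO}. Otto already applied his groupoids to the Herwig--Lascar theorem~\cite{Otto2}, and Lemma~\ref{lem:group} is a coherent form of his construction. Our imaginary vertices are a version of Kat\v etov functions, as in~\cite{Mul}. The use of Ramsey's theorem to factorise words follows Ash~\cite{Ash}, and the use of scattered sets against a minimal counterexample follows Ajtai and Gurevich~\cite{AG}.

\section*{Proof of Theorem~\ref{thm:local}}

We may assume that $P\neq\emptyset$ and $\str A\subseteq\str M$. Let $a$ be a tuple enumerating $A$, let $\ell=|A|$, and let $k\ge2$ bound the arities in the language. Equalities count as atomic formulas throughout.

For finite tuples $b,c$ from $M$ we write $b\le c$ if every atomic formula true of $b$ is true of $c$. We write $b\equiv c$ if $b\le c\le b$. By homogeneity this means that $b$ and $c$ lie in the same orbit of $\Aut(\str M)$, and there are finitely many orbits on tuples of each length. Finite sets are enumerated when convenient, and $b\equiv_C c$ stands for $Cb\equiv Cc$.

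\subsection*{Least solutions}
For a finite non-empty $C\subseteq M$ we write $b\perp_C d$ if $Cbd\le Cb'd'$ whenever $b'\equiv_Cb$ and $d'\equiv_Cd$. This relation is symmetric, is invariant under automorphisms, and depends only on the sets $C$, $Cb$ and $Cd$. It also satisfies:
\begin{itemize}
\item[(I1)] For all $b,C,d$ there is $b'\equiv_Cb$ with $b'\perp_Cd$.
\item[(I2)] If $b\perp_Cd$, $b'\perp_Cd'$, $b\equiv_Cb'$ and $d\equiv_Cd'$, then $bd\equiv_Cb'd'$.
\item[(I3)] $b\perp_Cde$ if and only if $b\perp_Cd$ and $b\perp_{Cd}e$.
\end{itemize}
Indeed, (I1) is the existence of least amalgams and (I2) is immediate. The forward implication of (I3) follows from the definition, because every $d'\equiv_Cd$ extends to some $d'e'\equiv_Cde$. For the converse take $b'\equiv_Cb$ with $b'\perp_Cde$. The forward implication and two applications of (I2) give $b'\equiv_{Cde}b$. So $\perp$ is a local stationary independence relation in the sense of Tent and Ziegler~\cite{TZ}.

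A \emph{tree system} consists of a finite tree $T$, a finite set $A_t\subseteq M$ for each node $t$, and for all adjacent $s,t$ a non-empty partial isomorphism $\varphi_{st}$ from $A_t$ to $A_s$, where $\varphi_{ts}=\varphi_{st}^{-1}$. A \emph{solution} is a family of embeddings $f_t\colon A_t\to\str M$ with $f_s\circ\varphi_{st}\subseteq f_t$. Solutions exist by homogeneity. We regard them as tuples and compare them by~$\le$.

\begin{lemma}\label{lem:tree}
Every tree system has a least solution. A solution is least if and only if for every edge $st$ its parts $b,d$ on the two components of $T-st$ satisfy $b\perp_Cd$, where $C=f_t(\dom\varphi_{st})$.
\end{lemma}
\begin{proof}
If the condition fails at some edge, we replace $b$ by $b'\equiv_Cb$ with $b'\perp_Cd$ and obtain a strictly smaller solution. As there are finitely many orbits, below every solution there is one which satisfies the condition at all edges. Any two such solutions lie in the same orbit. This follows by induction on $|T|$: deleting a leaf preserves the condition by (I3), and (I2) determines how the leaf is put back.
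\end{proof}

By (I3), a least solution restricts to a least solution on every subtree, and the set $C$ in the lemma may be enlarged to $f_s(A_s)$.

The $w$-chains are the solutions of a tree system on a path. Formally, $q_w$ is the orbit of $(f_0(a),f_m(a))$ for a least $w$-chain. We will use the following observation.
\begin{itemize}
\item[$(*)$] Consider a tree system with $A_t=A$ and $\varphi_{st}\in P$ throughout. Cut it into paths at some set of nodes which contains all nodes of degree other than two. Then the orbit of the restriction of the least solution to the cut nodes depends only on the way in which the paths are joined and on the types $q_u$ of the words $u$ read along them.
\end{itemize}
To see this, add the cut nodes one by one. If the new node $t$ is joined to an earlier node $s$ by a path with word $u$, then $(f_s(a),f_t(a))\in q_u$, and $f_t(a)$ is independent over $f_s(A)$ from all the earlier tuples. Now apply (I2).

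In particular, $q_{uw}$ depends only on $q_u$ and $q_w$, and so $S(\str A,P)$ is a finite semigroup. We call a word $w$ \emph{idempotent} if $q_{ww}=q_w$.

\subsection*{Imaginary vertices}
For $b\in M^\ell$ and a finite non-empty $C\subseteq M$, let $\tau(b/C)$ be the set of those atomic formulas in $x_1,\ldots,x_\ell$, with parameters anywhere in $M$, which are satisfied by every $b'\equiv_Cb$. If $b\perp_Cd$, then:
\begin{itemize}
\item[(T1)] an atomic formula with parameters in $Cd$ belongs to $\tau(b/C)$ if and only if $b$ satisfies it;
\item[(T2)] $\tau(b/Cd)=\tau(b/C)$.
\end{itemize}
The first statement follows from the definition of $\perp$. For the second, given parameters $e$, choose $b'\equiv_{Cd}b$ with $b'\perp_{Cd}e$. Then $b'\perp_Cde$ by (I3). By (T1), the formulas over $e$ in either set are those satisfied by $b'$.

Let $C^+$ be the disjoint union of $C$ and $\{\tau(b/C):b\in M^\ell\}$. This is a finite set, and $C\subseteq D$ implies $C^+\subseteq D^+$ by (I1) and (T2). The group $\Aut(\str M)$ acts on $M^+=\bigcup_CC^+$, and an automorphism which fixes $C$ pointwise also fixes $C^+$ pointwise. Hence every embedding $f\colon C\to\str M$ extends canonically to a bijection $C^+\to f(C)^+$, which we again denote by $f$. These extensions respect composition and restriction. In particular, each $\varphi\in P$ gives a partial bijection $(\dom\varphi)^+\to(\rng\varphi)^+$ of $A^+$. For $w=\varphi_1\ldots\varphi_m$ we write $w_*$ for the partial bijection $\varphi_1\circ\cdots\circ\varphi_m$ of $A^+$.

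Let $\pi_w$ be the set of atomic formulas with parameters in $M$ which are satisfied by $f_m(a)$ in \emph{every} $w$-chain with $f_0=\id_A$.

\begin{lemma}\label{lem:pi}
If $w=\varphi_1\ldots\varphi_m$ and $(a,b)\in q_w$, then $\pi_w=\tau(b/A)=\tau(b/\rng\varphi_1)$. In particular, $\pi_w$ lies in $(\rng\varphi_1)^+$ and depends only on $q_w$.
\end{lemma}
\begin{proof}
Put $C=\rng\varphi_1$ and take a least $w$-chain $\id_A,f_1,\ldots,f_m$ with $f_m(a)=b$. Then $b\perp_Ca$, and so $\tau(b/A)=\tau(b/C)$. If $g\in\Aut(\str M)$ fixes $C$ pointwise, then $\id_A,gf_1,\ldots,gf_m$ is also a $w$-chain. Hence $\pi_w\subseteq\tau(b/C)$.

Conversely, let $\theta(x,d)\in\tau(b/A)$. In the tree system describing $w$-chains, enlarge the set at the first node from $A$ to $Ad$. Take a least solution whose first embedding is the identity. By Lemma~\ref{lem:tree} and (I3) it restricts to a least $w$-chain. Its last tuple $b'$ therefore has $b'\equiv_Ab$, and so it satisfies $\theta(x,d)$. Every $w$-chain starting at $\id_A$ gives another solution whose first embedding is the identity, so its last tuple satisfies $\theta(x,d)$ too.
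\end{proof}

The next lemma is the only place where closed chains are used in the construction.

\begin{lemma}\label{lem:key}
Let $w$ be an idempotent word such that there is a closed $w^j$-chain for some $j\geq 1$. Then:
\begin{itemize}
\item[(a)] $w_*(\pi_w)=\pi_w$;
\item[(b)] $q_w$ is symmetric;
\item[(c)] if embeddings $f,f'\colon\str A\to\str M$ satisfy $f(\pi_w)=f'(\pi_w)$, then there is a $ww$-chain from $f$ to $f'$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $w=\varphi_1\ldots\varphi_m$. For $0\le i\le m$ put $u_i=\varphi_{i+1}\ldots\varphi_mw$ and $p_i=\pi_{u_i}$. Since $u_0=ww$ and $u_m=w$, Lemma~\ref{lem:pi} gives $p_0=p_m=\pi_w$.

For any embedding $f$ and word $u$, the set $f(\pi_u)$ consists of the atomic formulas which hold at the end of every $u$-chain starting at $f$. Let $f_0,\ldots,f_m$ be a $w$-chain. Every $u_i$-chain starting at $f_i$ is the tail of a $u_{i-1}$-chain starting at $f_{i-1}$. Hence
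\[
f_0(\pi_w)=f_0(p_0)\subseteq f_1(p_1)\subseteq\cdots\subseteq f_m(p_m)=f_m(\pi_w).
\]
Along a closed $w^j$-chain these inclusions form a cycle. So there is a $w$-chain for which all of them are equalities. By Lemma~\ref{lem:pi} we have $p_{i-1}=\varphi_i(p)$ for some $p\in(\dom\varphi_i)^+$. For this chain $f_i(p)=f_{i-1}(p_{i-1})=f_i(p_i)$, and so $p=p_i$. Thus $\varphi_i(p_i)=p_{i-1}$ for all $i$, which proves~(a).

Now let $f(\pi_w)=f'(\pi_w)$, and write $c=f(a)$, $c'=f'(a)$. Choose $b$ with $(c,b)\in q_w$ and $b\perp_cc'$, and choose $b'$ with $(c',b')\in q_w$. By Lemma~\ref{lem:pi},
\[
\tau(b/c)=f(\pi_w)=f'(\pi_w)=\tau(b'/c').
\]
By (T1), $b$ and $b'$ satisfy the same atomic formulas over $c'$. Hence $(c',b)\in q_w$.

By (a), this applies when $f,f'$ are the ends of a least $w$-chain. In that case $b\equiv_cc'$ and $b\perp_cc'$, so (I2) and the symmetry of $\perp$ give $c'b\equiv bc'$. This proves~(b). In the general case we now know that both $(c,b)$ and $(b,c')$ lie in $q_w$, which proves~(c).
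\end{proof}

For example, let $A=\{x,y\}$, $\varphi\colon x\mapsto y$ and $w=\varphi\varphi$. If $\mathcal C$ is the class of equivalence relations and $x,y$ are equivalent, then $\pi_w$ is a name for their class. If $\mathcal C$ is the class of partial orders and $x<y$, then $q_w$ is an idempotent which is not symmetric.

\medskip

We can now prove all but one of the implications. Clearly (1) implies (2). Given (2), embed $\str B$ into $\str M$ over $\str A$. The restrictions to $A$ of the products $\tilde\varphi_1\cdots\tilde\varphi_i$ form a $w$-chain. As $\tilde\varphi_1\cdots\tilde\varphi_m$ has finite order, the chain obtained in this way for some power of $w$ is closed, and (3) follows. Lemma~\ref{lem:key}(b) shows that (3) implies~(4). Conversely, every word $w$ has an idempotent power $w^j$, and if $q_{w^j}$ is symmetric then there is a closed $w^{2j}$-chain.

For the rest of this section we assume (3) and prove (1).

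\subsection*{The group}
Let $J\to I$ be a covering of multigraphs. For a vertex $u$ of $J$ and a set $\alpha$ of edges of $I$, the \emph{component} $J(u,\alpha)$ is the set of vertices reachable from $u$ along edges lying over $\alpha$.

\begin{fact}[{Otto~\cite[Theorem~9.4]{Otto}}]
For every finite connected loopless multigraph $I$ and every $r\ge2$ there is a finite connected covering $J\to I$ such that:
\begin{itemize}
\item[(O1)] if an automorphism of $I$ sends the projection of a vertex $u$ to that of $u'$, then it lifts to an automorphism of $J$ sending $u$ to $u'$;
\item[(O2)] there is no sequence $(u_i,\alpha_i)_{i\in\mathbb Z_m}$ with $2\le m\le r$ such that for all $i$,
\[
u_{i+1}\in J(u_i,\alpha_i)\quad\text{and}\quad J(u_i,\alpha_{i-1}\cap\alpha_i)\cap J(u_{i+1},\alpha_i\cap\alpha_{i+1})=\emptyset.
\]
\end{itemize}
\end{fact}

In the terminology of~\cite{Otto}, $J$ is a connected component of the Cayley graph of a finite $r$-acyclic $I$-groupoid which is fully symmetric over $I$. The sequences in (O2) are its coset cycles.

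Suppose that we have a coherent map $\varphi\mapsto\tilde\varphi$ from $P$ to a group $\Gamma$. A \emph{$\Gamma$-tree} is a tree system with $A_t=A$ and $\varphi_{st}\in P$, together with labels $\gamma_t\in\Gamma$ such that $\gamma_t=\gamma_s\tilde\varphi_{st}$ for adjacent $s,t$. Different nodes may have the same label.

\begin{lemma}\label{lem:group}
For every $n\ge2$ there are a finite group $\Gamma$, acting on a finite set $V\supseteq A^+$, and a coherent map $\varphi\mapsto\tilde\varphi$ from $P$ to $\Gamma$ such that:
\begin{itemize}
\item[(a)] $\tilde\varphi$ agrees with $\varphi$ on $(\dom\varphi)^+$;
\item[(b)] for every $W\subseteq\Gamma$ with $1\le|W|\le n$ there is a $\Gamma$-tree with a node $t_\gamma$ labelled $\gamma$ for each $\gamma\in W$, with the following property. If $\gamma x=\gamma'x'$ for distinct $\gamma,\gamma'\in W$ and some $x,x'\in A^+$, then the word $w$ read along the path from $t_\gamma$ to $t_{\gamma'}$ satisfies $w_*(x')=x$.
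\end{itemize}
\end{lemma}
\begin{proof}
Order $A^+$ linearly, and extend each $\varphi\in P$ to the permutation $\hat\varphi$ of $A^+$ which is increasing outside $(\dom\varphi)^+$. These extensions are coherent. Let $\Sigma$ be the group which they generate. Consider the pairs $(\sigma,C)$ where $\sigma\in\Sigma$ and $C\subseteq A$ is the domain of a member of $P$. By coherence,
\[
(\sigma,\rng\varphi)\sim(\sigma\hat\varphi,\dom\varphi)\qquad(\sigma\in\Sigma,\ \varphi\in P)
\]
is an equivalence relation, and the set $\sigma(C^+)$ depends only on the class of $(\sigma,C)$. Let $I$ have as vertices the elements of $\Sigma$ and the classes of $\sim$, and let each pair $(\sigma,C)$ be an edge joining $\sigma$ to the class of this pair. Then $I$ is connected, and $\Sigma$ acts on it from the left.

Take Otto's covering $J\to I$ for $r=n|A^+|\geq 4$. Call the vertices over $\Sigma$ \emph{principal}. Let $\Gamma$ be the group of all lifts of elements of $\Sigma$, and write $\gamma\mapsto\bar\gamma$ for the projection $\Gamma\to\Sigma$. By (O1) and the uniqueness of lifts, $\Gamma$ acts regularly on the principal vertices. We identify them with $\Gamma$, choosing the vertex $1$ over the identity of $\Sigma$.

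The \emph{$\varphi$-move} from $\gamma$ is the walk of length two which starts at $\gamma$ and lies over the edges $(\bar\gamma,\rng\varphi)$ and $(\bar\gamma\hat\varphi,\dom\varphi)$. Every walk between principal vertices is a sequence of moves. Let $\tilde\varphi$ be the end of the $\varphi$-move from $1$. Then the $\varphi$-move from $\gamma$ ends at $\gamma\tilde\varphi$. If $\dom\psi=\rng\varphi$, then in a $\psi$-move followed by a $\varphi$-move the two middle edges cancel, leaving a $(\psi\circ\varphi)$-move. So $\varphi\mapsto\tilde\varphi$ is coherent.

For $y\in A^+$ put $\alpha_y=\{(\sigma,C):y\in\sigma(C^+)\}$, and let
\[
V=\{(y,J(\gamma,\alpha_y)):y\in A^+,\ \gamma\in\Gamma\},\qquad \gamma(y,K)=(\bar\gamma y,\gamma K).
\]
Identify $x\in A^+$ with $(x,J(1,\alpha_x))$. Then $\gamma A^+=\{(y,K)\in V:\gamma\in K\}$. If $y=\varphi(x)$, then the $\varphi$-move from $1$ lies over $\alpha_y$, which gives (a). Checking one move at a time, we also see the following.
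\begin{itemize}
\item[$(\dagger)$] If a sequence of moves from $\gamma$ to $\gamma'$ with word $w$ lies over $\alpha_y$, then $w_*$ sends $(\bar\gamma')^{-1}y$ to $\bar\gamma^{-1}y$.
\end{itemize}

We turn to (b). The case $m=2$ of (O2) says that
\begin{equation}\label{eq:meet}
J(u,\alpha)\cap J(u,\beta)=J(u,\alpha\cap\beta).\tag{$\ddagger$}
\end{equation}
Further, there is no cyclic sequence of $m$ components $K_i$, with $3\le m\le r$, in which consecutive ones meet but no three consecutive ones have a common vertex. Otherwise any choice of $u_i\in K_{i-1}\cap K_i$ would violate (O2). The case $m=3$ and~\eqref{eq:meet} imply, by induction, that every family of pairwise intersecting components has a common vertex.

Join two elements $(y,K)$ and $(y',K')$ of $WA^+$ by an edge if $K\cap K'\ne\emptyset$. By the previous paragraph this graph is chordal, and the components in any clique have a common vertex. This vertex can be taken principal, because each $\alpha_y$ is a union of $\sim$-classes. A chordal graph has a tree decomposition whose bags are cliques. Label each node of such a decomposition by a principal vertex common to the components in its bag. For every $\gamma\in W$ add a leaf $t_\gamma$ with label $\gamma$ and bag $\gamma A^+$, attached to a node whose bag contains this clique.

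By~\eqref{eq:meet} and the connectedness of $J$, the labels of two adjacent nodes are joined by a walk which lies over $\alpha_y$ for every $(y,K)$ belonging to both bags. Replace the edge between these nodes by the corresponding path of moves, or contract it if the walk is trivial. The result is a $\Gamma$-tree. If $\gamma x=\gamma'x'=(y,K)$, then $(y,K)$ belongs to all the bags between $t_\gamma$ and $t_{\gamma'}$. The whole path between these nodes therefore lies over $\alpha_y$, and $(\dagger)$ gives $w_*(x')=x$.
\end{proof}

For each $n$ we fix $\Gamma$ and $V$ as in Lemma~\ref{lem:group}. The value of $n$ will be chosen later. We call the sets $\gamma A^+$ \emph{blocks}, and the elements of $\Gamma A$ \emph{real} vertices. By (b), the real vertices of the block $\gamma A^+$ are exactly those of $\gamma A$.

\subsection*{Forced formulas}
Let $\theta$ be an atomic formula and $v=(v_1,\ldots,v_j)$ a tuple of real vertices, where $j\le k$. We say that $\theta(v)$ is \emph{forced} if there are a $\Gamma$-tree, nodes $t_i$ and elements $x_i\in A$ such that $v_i=\gamma_{t_i}x_i$ and the least solution of the tree satisfies $\theta(f_{t_1}(x_1),\ldots,f_{t_j}(x_j))$. Labels can be multiplied from the left, so the set of forced formulas is $\Gamma$-invariant.

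A map $h$ into $M$ is \emph{exact} on a set $Z$ of real vertices if, for all atomic $\theta$ and all tuples $v$ from $Z$, the formula $\theta(h(v))$ holds if and only if $\theta(v)$ is forced. Two maps which are exact on $Z$ differ there by an automorphism of $\str M$. Our aim is to find a map which is exact on all of $\Gamma A$.

A \emph{realisation} of $W\subseteq\Gamma$ is a map $h\colon WA^+\to M^+$ such that for each $\gamma\in W$ the map $x\mapsto h(\gamma x)$ on $A^+$ is the canonical extension of an embedding $\str A\to\str M$. We call $W$ a \emph{certificate} for $\theta(v)$ if $v$ lies in $WA$ and $\theta(h(v))$ holds for every realisation $h$ of $W$.

\begin{lemma}\label{lem:cert}
There is $N$, not depending on $n$, such that every forced formula has a certificate of size at most $N$.
\end{lemma}
\begin{proof}
Let $R$ be the Ramsey number for triangles and $|S(\str A,P)|$ colours. Every word is a product of fewer than $R$ factors, each of which is a letter or an idempotent word. Indeed, take such a factorisation $u_1\cdots u_m$ with $m$ minimal, and colour each pair $0\le i<j\le m$ by the type of $u_{i+1}\cdots u_j$. A monochromatic triangle would allow us to merge at least two factors into one idempotent word.

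Let a $\Gamma$-tree $T$ with nodes $t_i$ show that $\theta(v)$ is forced. We may assume that $T$ is spanned by these nodes. Cutting it at the nodes $t_i$ and at its branching nodes gives at most $2k$ paths. Cut each of them further according to a factorisation as above. There are now at most $N=2kR+1$ cut nodes. Let $W$ be the set of their labels.

Let $h$ be a realisation of $W$, and put $f_t(x)=h(\gamma_tx)$ for each cut node $t$. Consider a factor leading from $s$ to $t$. If it is a letter $\varphi$, then $\gamma_t=\gamma_s\tilde\varphi$, and so $f_s\circ\varphi\subseteq f_t$. Otherwise it is an idempotent word $w$. Then $\gamma_t\pi_w=\gamma_sw_*(\pi_w)=\gamma_s\pi_w$ by Lemma~\ref{lem:key}(a). Hence $f_s(\pi_w)=f_t(\pi_w)$, and Lemma~\ref{lem:key}(c) gives a $ww$-chain from $f_s$ to $f_t$.

The maps $f_t$ thus extend to a solution of the tree system $T'$ which arises from $T$ by replacing each such factor $w$ by $ww$. By $(*)$, the least solutions of $T$ and $T'$ have the same orbit on the cut nodes. So the formula in question holds in the least solution of $T'$, and hence in all its solutions. This gives $\theta(h(v))$.
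\end{proof}

\begin{lemma}\label{lem:small}
For every $j$ and all sufficiently large $n$, every $W\subseteq\Gamma$ with $1\le|W|\le j$ has a realisation which is exact on $WA$.
\end{lemma}
\begin{proof}
Enlarge $W$ to $W'$ by adding a certificate of size at most $N$ for each forced formula on $WA$. The size of $W'$ is bounded independently of $n$, so we may assume $|W'|\le n$. Take the $\Gamma$-tree given by Lemma~\ref{lem:group}(b) for $W'$ and a least solution $(f_t)$ of it. Put $h(\gamma x)=f_{t_\gamma}(x)$ for $\gamma\in W'$ and $x\in A^+$. This is well defined by Lemma~\ref{lem:group}(b), since $f_0\circ w_*\subseteq f_m$ in every $w$-chain. So $h$ is a realisation of $W'$. The atomic formulas which it satisfies are forced by definition. It satisfies all forced formulas on $WA$, because $W'$ contains their certificates.
\end{proof}

\subsection*{The witness}
Let $H_n$ be the graph on $V$ in which two distinct vertices are adjacent if they lie in a common block. A class of finite graphs is \emph{nowhere dense} if for every $d$ there is a complete graph such that no member of the class contains, as a subgraph, a subdivision of it with at most $d$ new vertices on each edge.

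\begin{fact}[{Ne\v set\v ril and Ossona de Mendez~\cite[Chapter~8]{NO}}]
For every nowhere dense class and every $N$ there is $s$ such that for every $m$ there is $n_0$ with the following property. If $H$ belongs to the class and $Z$ is a set of more than $n_0$ of its vertices, then there are a set $X$ of at most $s$ vertices of $H$ and $m$ vertices of $Z\setminus X$ whose pairwise distances in $H-X$ exceed $N$.
\end{fact}

The class $\{H_n:n\ge2\}$ is nowhere dense. To see this, take $W$ with $|W|\le n$ and the $\Gamma$-tree from Lemma~\ref{lem:group}(b). A vertex of $\gamma A^+\cap\gamma'A^+$, where $\gamma,\gamma'\in W$, lies in $\gamma_tA^+$ for every node $t$ between $t_\gamma$ and $t_{\gamma'}$. So the union of the cliques $\gamma A^+$, $\gamma\in W$, has treewidth less than $|A^+|$. It follows that $H_n$ contains no subdivision of $K_{|A^+|+1}$ with at most $n$ edges. For a fixed $d$ this settles all but finitely many of the finite graphs $H_n$, and a larger complete graph settles the rest.

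\begin{lemma}\label{lem:global}
If $n$ is sufficiently large, then there is a map which is exact on $\Gamma A$.
\end{lemma}
\begin{proof}
Apply the last fact to the graphs $H_n$ and the number $N$ from Lemma~\ref{lem:cert} to obtain $s$. Put $\mu=(s+1)\ell$ and $m=\mu+k+1$. Let $n_0$ be the bound which guarantees $m+\mu$ distant vertices. Choose $n$ so that Lemma~\ref{lem:small} holds for $j=\max(n_0,N+s+1)$.

Suppose that some set $Z$ of real vertices has no exact map, and take $Z$ of minimum size. Then $|Z|>n_0$ by Lemma~\ref{lem:small}, so the fact gives a set $X\subseteq V$ and $m+\mu$ vertices of $Z\setminus X$. Choose a non-empty $W_0\subseteq\Gamma$ with $|W_0|\le s+1$ and $X\subseteq W_0A^+$, and put $U=W_0A$. As $|U|\le\mu$, there are vertices $z_1,\ldots,z_m\in Z\setminus(U\cup X)$ whose pairwise distances in $H_n-X$ exceed $N$. Put
\[
Y=(Z\cup U)\setminus\{z_1,\ldots,z_m\}.
\]
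Then $|Y|+k<|Z|$. So $Y$ together with any $k$ of the vertices $z_i$ has an exact map.

Fix an exact map on $Y$, and consider those of its extensions to $Z\cup U$ which are exact on each set $Y\cup\{z_i\}$. By Lemma~\ref{lem:tree}, applied to a star, there is a least such extension $h$. We show that $h$ is exact on $Z\cup U$, which is a contradiction. Let $\theta$ be atomic and let $v$ be a tuple from $Z\cup U$ of length at most $k$.

Suppose first that $\theta(h(v))$ holds. There is an exact map $h'$ on $Y\cup v$, and we may assume that it agrees with $h$ on $Y$. Put $h'(z_i)=h(z_i)$ for the remaining $z_i$. Since $h$ is least, $\theta(h'(v))$ holds, and so $\theta(v)$ is forced.

Suppose now that $\theta(v)$ is forced, and let $W$ be a certificate with $|W|\le N$. It suffices to find a realisation of $W$ which agrees with $h$ on $v$. By Lemma~\ref{lem:small} there is a realisation $\rho$ of $W\cup W_0$ which is exact on $U\cup v$. We may assume that $\rho$ agrees with $h$ on $U$.

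Consider the graph on $WA^+\setminus X$ which is the union of the cliques $\gamma A^+\setminus X$, $\gamma\in W$. Each of its connected components $K$ has diameter at most $N$, and so contains at most one $z_i$. Hence both $h$ and $\rho$ are exact on $U\cup(v\cap K)$, and there is $g_K\in\Aut(\str M)$ such that $g_K\rho$ agrees with $h$ on this set. The automorphism $g_K$ fixes $\rho(U)$ pointwise. Therefore it fixes $\rho(X)\subseteq\rho(U)^+$ pointwise as well.

Define $\rho'$ on $WA^+$ to be $g_K\rho$ on each component $K$, and $\rho$ on $X\cap WA^+$. Every block $\gamma A^+$ with $\gamma\in W$ meets at most one component, so on this block $\rho'$ differs from $\rho$ by a single automorphism. Thus $\rho'$ is a realisation of $W$. It agrees with $h$ on $v$, because the entries of $v$ which lie in $X$ are real and so belong to $U$.
\end{proof}

Let $h$ be exact on $\Gamma A$, and let $\str B\in\mathcal C$ be the substructure of $\str M$ on $h(\Gamma A)$. The forced formulas, including the forced equalities, are $\Gamma$-invariant. Hence $\gamma\cdot h(v)=h(\gamma v)$ defines an action of $\Gamma$ on $\str B$ by automorphisms. By Lemma~\ref{lem:small} for $W=\{1\}$, some embedding of $\str A$ is exact on $A$, and so $h$ embeds $\str A$ into $\str B$. After identifying $\str A$ with its image, the elements $\tilde\varphi$ extend the members of $P$ coherently. This proves~(1).\qed

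\section*{Proof of Theorem~\ref{thm:main}}

The implications from (1) to (2) and from (2) to (3) are trivial.

Suppose that $\prec$ is a strict partial order on tuples, definable with parameters $d$, which has an infinite chain. There are finitely many orbits, so this chain contains tuples $b\prec c$ with $bd\equiv cd$. Assume that the partial automorphism $bd\mapsto cd$ of the structure on $bcd$ extends to an automorphism $g$ of some $\str B\in\mathcal C$. By homogeneity we may take $\str B\subseteq\str M$, and then $g$ preserves $\prec$. We get $b\prec g(b)\prec g^2(b)\prec\cdots$, which is impossible in a finite structure. So (3) implies (4).

Finally assume (4). Let $\str A\in\mathcal C$ be enumerated by $a$, let $P$ consist of all its non-empty partial automorphisms, and let $w$ be a word. Put $f(a)\prec f'(a)$ if for some $j\ge1$ there is a $w^j$-chain from $f$ to $f'$. This relation is transitive. It is invariant under $\Aut(\str M)$, and hence definable. Every chain can be prolonged, so if $\prec$ were irreflexive it would be a strict partial order with an infinite chain. Thus some $w^j$-chain is closed. Theorem~\ref{thm:local} now gives a coherent EPPA-witness, in which we extend the empty map by the identity.\qed

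\section*{Conclusion and remarks}

Condition (4) of Theorem~\ref{thm:local} refers only to least amalgams of copies of $\str A$, and not to the rest of the class. This gives the following statement. When $\mathcal C$ is the class of all finite structures in the language, it amounts to the step from EPPA for $\mathcal C$ to coherent EPPA for every free amalgamation class.

\begin{corollary}
Let $\mathcal C$ be as in Theorem~\ref{thm:main}, and let $\mathcal C'\subseteq\mathcal C$ be an amalgamation class closed under the least amalgams of $\mathcal C$. If $\str A\in\mathcal C'$ has an EPPA-witness in $\mathcal C$, then it has a coherent EPPA-witness in $\mathcal C'$.\qed
\end{corollary}

The usual consequences for automorphism groups also follow.

\begin{corollary}
Let $\mathcal C$ and $\str M$ be as in Theorem~\ref{thm:main}, and assume that $\str M$ does not have the strict order property. Then $\Aut(\str M)$ has a dense locally finite subgroup and is amenable. If least amalgams exist also over the empty structure, then $\Aut(\str M)$ has ample generics.
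\end{corollary}
\begin{proof}
The first two properties follow from coherent EPPA~\cite{SS,KR}. Least amalgams are unique. So automorphisms of $\str B_1$ and $\str B_2$ which restrict to the same automorphism of $\str C$ combine to an automorphism of the least amalgam over $\str C$. Together with EPPA this gives ample generics~\cite{HHLS,KR}.
\end{proof}

\begin{remark}
Condition (4) of Theorem~\ref{thm:local} can be easy to verify. We illustrate this on generalised metric spaces, many cases of which are covered by~\cite{Sol,Con,Kon}. Let the distances form a finite commutative monoid with a lattice order, in which $0$ is least and $+$ distributes over binary meets. Let $\mathcal C$ be any amalgamation class of such spaces which is closed under the amalgams given by $d(x,y)=\bigwedge_{z\in C}(d(x,z)+d(z,y))$, points at distance $0$ being identified.

View an idempotent type as the matrix $q_{xy}=d(f_0(x),f_m(y))$, where $x,y\in A$. For every $j\ge1$, the entry $q_{xy}$ is the meet of the sums $q_{xz_1}+q_{z_1z_2}+\cdots+q_{z_jy}$. If $j>3|A|$, then some $z$ occurs four times among the $z_i$, and the sum is at least
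\[
(q_{xz}+q_{zz})+q_{zz}+(q_{zz}+q_{zy})\ \ge\ d(x,z)+q_{zz}+d(z,y)\ \ge\ q_{yx}.
\]
So $q$ is symmetric and $\mathcal C$ has coherent EPPA, whatever its forbidden substructures are.
\end{remark}

\begin{remark}
Tournaments, $n$-partite tournaments with unnamed parts and two-graphs do not have least amalgams, so our theorems do not apply to them. Unlike the construction in~\cite{HJKS}, ours comes with no useful bound on the size of the witness.
\end{remark}

Least amalgams give a local stationary independence relation. Our proof also uses that independent tuples satisfy as few relations as possible, first of all for the inclusions in Lemma~\ref{lem:key}.

\begin{question}
Does Theorem~\ref{thm:main} hold for every homogeneous structure in a finite relational language which has a local stationary independence relation?
\end{question}

\end{document}
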